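\documentclass[oneside,reqno,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
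\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}

\title{Categorical entropy, dilations and intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how fast the iterates of an autoequivalence of the derived category of a smooth projective variety can grow.
We first prove a dilation theorem: up to an explicit multiplicity, the iterates of any Fourier--Mukai endofunctor can be recovered from those of an autoequivalence, or of a Serre functor, which grows faster by at most a polynomial factor.
We then construct autoequivalences of intermediate growth and determine all possible growth exponents.
In particular, for every rational $0<\alpha<1$, some smooth projective rational variety has an autoequivalence whose $N$th iterate has complexity $\exp(N^{\alpha+o(1)})$.
Its categorical entropy is zero and its categorical polynomial entropy is infinite.
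\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth of categorical dynamical systems}

Let $\Phi$ be an exact endofunctor of a triangulated category $\cD$ with a split-generator $G$.
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} measure the size of $\Phi^N$ by the {\em complexity} $\delta_0(G,\Phi^N(G))$, whose exponential growth rate is the {\em categorical entropy} $h_0(\Phi)$.
For saturated $\cD$, they showed that the complexity agrees up to a bounded factor with the total dimension of $\Hom^*(G,\Phi^N(G))$.
Kim \cite{Kim1} obtained descriptions of the same kind from t-structures, co-t-structures and ST-triples.
These results reduce the entropy to the growth of a sequence of dimensions, but they do not say what such a sequence can look like.

When the entropy vanishes, the next invariant is the {\em categorical polynomial entropy} of Fan--Fu--Ouchi \cite{FFO}.
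It is finite for the standard autoequivalences and the twists that they study.
This matches classical dynamics: the degrees of the iterates of an automorphism of a projective variety are governed by a linear map, so they grow either polynomially or exponentially.
Recently Fan \cite{Fan2} proved that the complexity of every autoequivalence of an abelian variety is also governed by a linear map.
On other varieties the complexity can outgrow the action on cohomology \cite{Fan1,Ouc,Mat}, but in those examples it grows exponentially.
We are led to an analogue of Milnor's problem on the growth of groups, which was solved by Grigorchuk \cite{Gri}.

\begin{que}\label{que-1}
Can an autoequivalence of the derived category of a smooth projective variety grow faster than every polynomial and slower than every exponential?
If so, at which rates?
\end{que}

Endofunctors are easy to write down, since any kernel defines one.
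Autoequivalences are scarce, and this raises a second question.

\begin{que}\label{que-2}
How much does invertibility restrict the growth of a categorical dynamical system?
\end{que}

\subsection{Main theorems}

We work over $\bC$.
Define the {\em growth exponent} of $\Phi$ by
\begin{equation*}
\gamma(\Phi) \coloneqq \limsup_{N \to \infty} \frac{\log\log\bigl(2+\delta_0(G,\Phi^N(G))\bigr)}{\log N} \in [0,1].
\end{equation*}
Polynomial growth gives $\gamma(\Phi)=0$ and positive entropy gives $\gamma(\Phi)=1$.
If $0<\gamma(\Phi)<1$, then the entropy is zero and the polynomial entropy is infinite.
We know of no earlier autoequivalence of a saturated category with these two properties.
Our first main theorem answers Question \ref{que-1} and lists all the exponents.

\begin{thm}[see Section \ref{sec-exp}]\label{main-1}
For a real number $\alpha$, the following are equivalent:
\begin{enumerate}
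\item $\alpha \in [0,1]$, and $\alpha$ is the upper limit of a computable sequence of rational numbers.
\item $\alpha=\gamma(\Phi)$ for a Fourier--Mukai endofunctor $\Phi$ on a smooth projective variety.
\item $\alpha=\gamma(\Psi)$ for an autoequivalence $\Psi$ of the derived category of a smooth projective rational variety.
\item $\alpha=\gamma(S)$ for the Serre functor $S$ of a saturated category with a full exceptional collection.
\end{enumerate}
They remain equivalent if the upper limits in (1) and in the definition of $\gamma$ are required to be limits.
\end{thm}

So the growth $\exp(N^{\alpha+o(1)})$ occurs for every rational $\alpha \in (0,1)$, for $\alpha=1/\pi$, and even for some uncomputable $\alpha$.
Theorem \ref{main-1} also shows that invertibility does not restrict the exponent.
The reason is our second main theorem, which answers Question \ref{que-2} more generally.

\begin{thm}[see Theorem \ref{thm-endo}]\label{main-2}
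Let $\Phi$ be a Fourier--Mukai endofunctor of $D^b(Z_0)$, where $Z_0$ is a smooth projective variety.
Then there are a smooth projective variety $Y$, an autoequivalence $\Psi$ of $D^b(Y)$ and Fourier--Mukai functors $U : D^b(Z_0) \to D^b(Y)$ and $V : D^b(Y) \to D^b(Z_0)$ such that
\begin{equation*}
V \circ \Psi^N \circ U \cong \Phi^N \otimes \Lambda_N \quad (N \geq 0),
\end{equation*}
where $\Lambda_N$ is a graded vector space of dimension $2 \cdot 4^N$.
The complexity of $\Psi^N$ is at most a polynomial in $N$ times the largest complexity of $\Phi^k \otimes \Lambda_k$ for $k \leq N$.
In particular, if $\Phi$ is not nilpotent then
\begin{equation*}
h_0(\Psi) = h_0(\Phi)+\log 4.
\end{equation*}
The same holds with $(D^b(Y),\Psi)$ replaced by a saturated category and a shift of its inverse Serre functor.
\end{thm}

Some multiplicity is unavoidable (see Remark \ref{rmk-unit}).
Theorem \ref{main-2} is modelled on the unitary dilation of a contraction \cite{SN}, in which the part of a vector lost by the contraction moves off to infinity and never returns.
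We obtain such an escape route from an elliptic curve with non-torsion normal bundle on a rational surface.
The same curve serves as a clock.
With it we build autoequivalences that run a counter machine, gain a bounded factor in complexity at each move, and must wait between moves for a time equal to the size of the counters.

Several ingredients are due to others.
We use Orlov's geometric realization of glued categories \cite{Orl2} and Addington's criterion for spherical functors \cite{Add}.
The entropies of a twist and its cotwist were compared in \cite{Kim2}, and iterated mutations in a glued category were studied in \cite{DKS}.
Our gluing imitates the blow-up of a point on a non-commutative surface \cite{VdB}.
The idea of encoding arithmetic in the growth of a finitely presented algebraic object goes back at least to Anick \cite{Ani}.
The form of Theorem \ref{main-1} follows the classification of entropies and entropy dimensions of multidimensional subshifts of finite type \cite{HM,Mey}.

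\subsection{Applications}

The varieties that we construct for Theorem \ref{main-1} have tilting bundles.
Hence intermediate growth already occurs for the most basic ST-triples considered in \cite{Kim1}.

\begin{cor}[see Corollary \ref{cor-alg}]
For every rational $0<\alpha<1$, there are a finite-dimensional algebra $A$ of finite global dimension and a two-sided tilting complex $P$ over $A$ such that the cohomology of the $N$th derived tensor power of $P$ has total dimension $\exp(N^{\alpha+o(1)})$.
\end{cor}

We also show that the Skolem--Mahler--Lech theorem has no categorical analogue: the set of $N \geq 0$ with $\Hom^*(x,\Psi^N(y)) \neq 0$ can be the set of triangular numbers (see Corollary \ref{cor-sml}).

\begin{rmk}
Our varieties have large dimension.
The method says nothing about varieties of small dimension or about Calabi--Yau varieties.
\end{rmk}

\section{Preliminaries}

\subsection{Notations and terminologies}

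From now on, a {\em variety} is smooth, projective and connected over $\bC$.
A {\em tower} is a variety obtained from a point by repeatedly taking projective bundles.
Towers are rational and have full exceptional collections.
Operations on sheaves are derived, and $\bN=\{0,1,2,\dots\}$.

All triangulated categories are {\em saturated}: they are perfect derived categories of smooth and proper dg algebras.
A {\em functor} is one given by a perfect bimodule, and morphisms of functors are taken in the derived category of bimodules, so they have cones.
Between derived categories of varieties these are the Fourier--Mukai functors \cite{Toe}, and they include all exact autoequivalences \cite{Orl1}.
Each category $\cD$ has a Serre functor $S_\cD$.
Each functor $\Theta : \cD \to \cD'$ has a left adjoint $\Theta^L$ and a right adjoint $\Theta^R$, and
\begin{equation}\label{eq-serre}
\Theta^L S_{\cD'}^{-1} \cong S_\cD^{-1} \Theta^R.
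\end{equation}
Passing to right adjoints reverses exact triangles of functors.

The letters $c$ and $C$ in estimates denote positive constants independent of $N$, which may change from line to line.

\subsection{Categorical entropy}

Fix a split-generator $G$ in each category.
The complexity $\delta_0(G,x)$ is the least number of shifts of $G$ needed to build, by extensions, an object having $x$ as a direct summand.
The categorical entropy is $h_0(\Phi)=\lim_{N} \frac{1}{N}\log\delta_0(G,\Phi^N(G))$.
For an object $x$ and a functor $\Theta$, put
\begin{equation*}
\|x\| \coloneqq \sum_{k \in \bZ} \dim\Hom(G,x[k]), \qquad \|\Theta\| \coloneqq \sup_{x \not\cong 0} \frac{\|\Theta(x)\|}{\|x\|}.
\end{equation*}

\begin{lem}\label{lem-norm}
The following hold:
\begin{enumerate}
\item The ratios between $\|\Theta\|$, $\|\Theta(G)\|$ and $\delta_0(G,\Theta(G))$ are bounded independently of $\Theta \not\cong 0$.
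Changing the generators changes them by bounded factors.
\item $\|\Theta\|$ is invariant under shifts, submultiplicative under composition and subadditive in exact triangles.
\item For a line bundle $\mathcal{M}$ on a variety $X$, we have $\|-\otimes\mathcal{M}^N\| \leq C(N+1)^{\dim X}$.
\item $\|S_\cD^{-N}(G)\|=\|S_\cD^{N+1}(G)\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The proof of \cite[Theorem 2.7]{DHKK} shows that $c\,\delta_0(G,x) \leq \|x\| \leq C\delta_0(G,x)$ for all $x$.
Hence $\|\Theta(x)\| \leq \delta_0(G,x)\|\Theta(G)\| \leq C\|x\|\,\|\Theta(G)\|$, which gives (1).
Part (2) follows from long exact sequences.
Part (3) follows from (1) and the estimate $\dim H^i(X,\mathcal{F}\otimes\mathcal{M}^N)=O(N^{\dim X})$ for a coherent sheaf $\mathcal{F}$.
Part (4) is Serre duality.
\end{proof}

We may therefore compute $h_0(\Phi)$ and $\gamma(\Phi)$ from $\|\Phi^N\|$.

\subsection{Gluing and spherical twists}

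For a functor $M : \cA \to \cB$, the {\em gluing along $M$} is a saturated category with a semiorthogonal decomposition $\cC=\langle\cA,\cB\rangle$ whose inclusions $\iota : \cA \to \cC$ and $\jmath : \cB \to \cC$ satisfy
\begin{equation*}
\jmath^R\iota=0, \qquad \jmath^L\iota \cong M, \qquad \iota^R\jmath \cong M^R
\end{equation*}
(see \cite{KL,Orl2}).
There is an exact triangle
\begin{equation}\label{eq-sod}
\jmath\jmath^R \to \id \to \iota\iota^L.
\end{equation}

\begin{thm}[{\cite[Theorems 4.11 and 5.8]{Orl2}}]\label{thm-orlov}
Let $\cC$ be a gluing of the derived categories of two varieties, or a saturated category with a full exceptional collection.
Then there is a fully faithful functor $\cC \to D^b(X)$ for some variety $X$.
In the second case, $X$ can be chosen to be a tower.
\end{thm}

\begin{thm}[{\cite[Example 5, Proposition 1.1, Theorem 1 and (1.3)]{Add}}]\label{thm-add}
Let $i : X \to Y$ be the inclusion of a smooth divisor with normal bundle $\omega_X$.
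Let $I : \cC \to D^b(X)$ be fully faithful and put $J \coloneqq i_*I$.
Then $T \coloneqq \Cone(JJ^R \to \id)$ is an autoequivalence of $D^b(Y)$, and $TJ \cong JS_\cC[1-\dim Y]$.
\end{thm}

\subsection{A rational surface}\label{sec-surface}

Fix a smooth cubic $E \subset \bP^2$ and nine distinct points $p_1,\dots,p_9 \in E$ such that the degree zero line bundle $\cN \coloneqq \cO_E(3)(-p_1-\cdots-p_9)$ is not torsion.
Let $Q$ be the blow-up of $\bP^2$ at these points.
It has a full exceptional collection.
The strict transform $E \subset Q$ is an anticanonical divisor, so $\cO_Q(E)|_E \cong \omega_Q^{-1}|_E \cong \cN$.
We have
\begin{equation}\label{eq-N}
R\Gamma(E,\cN^j) \cong
\begin{cases}
\bC\oplus\bC[-1] & (j=0),\\
0 & (j \neq 0).
\end{cases}
\end{equation}
The resolution $\cO_Q(-E) \to \cO_Q$ of $\cO_E$ shows that $\RHom_Q(\cO_E,\omega_Q^{-j}\otimes\cO_E)$ is an extension of $R\Gamma(E,\cN^j)$ and $R\Gamma(E,\cN^{j+1})[-1]$.
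Hence
\begin{equation}\label{eq-wander}
\RHom_Q(\cO_E,S_Q^{-j}\cO_E) \cong
\begin{cases}
\bC\oplus\bC[-1] & (j=0),\\
0 & (j \geq 1).
\end{cases}
\end{equation}

\section{Entropy and dilations}

\subsection{Dilations via Serre functors}

\begin{dfn}
Let $\Gamma$ be an endofunctor of $\cA$.
A {\em dilation} of $\Gamma$ is an autoequivalence $\Psi$ of a category $\cD$ for which there are functors $U : \cA \to \cD$ and $V : \cD \to \cA$ and a polynomial $p$ such that, for all $N \geq 0$,
\begin{equation*}
V\Psi^NU \cong \Gamma^N \quad\text{and}\quad \|\Psi^N\| \leq p(N)\max_{0 \leq i \leq N}\|\Gamma^i\|.
\end{equation*}
\end{dfn}

The first condition gives $\|\Psi^N\| \geq c\|\Gamma^N\|$.
A dilation of a dilation of $\Gamma$ is a dilation of $\Gamma$, and if $\Psi$ is a dilation of $\Gamma$ then $\Psi[k]$ is one of $\Gamma[k]$.

For a variety $Z$ and an endofunctor $F$ of $D^b(Z)$, we write
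\begin{equation*}
\sigma \coloneqq -\otimes\omega_Z^{-1}, \qquad \Gamma_F \coloneqq \sigma \oplus F \oplus F[1].
\end{equation*}
Both main theorems will be deduced from the following one.

\begin{thm}\label{thm-dil}
For every variety $Z$ and every endofunctor $F$ of $D^b(Z)$, the functor $\Gamma_F$ has
\begin{enumerate}
\item a dilation which is a shift of the inverse Serre functor of a saturated category $\cC$, and
\item a dilation which is an autoequivalence of $D^b(Y)$ for a variety $Y$.
\end{enumerate}
If $D^b(Z)$ has a full exceptional collection, then we can arrange that $\cC$ has one too and that $Y$ is a tower.
\end{thm}

We prove it after three preparatory results.
The first is the key computation.

\begin{prop}\label{prop-glue}
Let $\cC$ be the gluing along $M : \cA \to \cB$.
Assume that $\|S_\cB^{-N}\|$ grows at most polynomially and that
\begin{equation}\label{eq-noreturn}
M^RS_\cB^{-j}M=0 \quad\text{for all } j \geq 1.
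\end{equation}
Put $K \coloneqq \Cone(\id \to M^RM)[-1]$, where the morphism is the unit.
Then $S_\cC^{-1}$ is a dilation of $\Gamma \coloneqq KS_\cA^{-1}$.
\end{prop}

\begin{proof}
(Step 1)
Applying $\jmath^L$ to \eqref{eq-sod} gives an exact triangle
\begin{equation}\label{eq-t1}
\jmath^R \to \jmath^L \to M\iota^L.
\end{equation}
Next, put $\Theta \coloneqq \Cone(\id \to \jmath\jmath^L)[-1]$.
Since $\Theta\jmath=0$, the triangle \eqref{eq-sod} shows that $\Theta \cong \Theta\iota\iota^L$.
The composite $\id \cong \iota^R\iota \to \iota^R\jmath\jmath^L\iota$ is the unit of the adjunction between $M=\jmath^L\iota$ and $M^R=\iota^R\jmath$, so $\iota^R\Theta\iota \cong K$.
Applying $\iota^R$ to the triangle $\Theta \to \id \to \jmath\jmath^L$ therefore gives
\begin{equation}\label{eq-t2}
K\iota^L \to \iota^R \to M^R\jmath^L.
\end{equation}

(Step 2)
Put $a_N \coloneqq \iota^RS_\cC^{-N}$ and $b_N \coloneqq \jmath^RS_\cC^{-N}$.
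Compose \eqref{eq-t1} and \eqref{eq-t2} on the right with $S_\cC^{-N-1}$ and use \eqref{eq-serre}.
We obtain exact triangles
\begin{gather}
b_{N+1} \to S_\cB^{-1}b_N \to MS_\cA^{-1}a_N, \label{eq-b}\\
\Gamma a_N \to a_{N+1} \to M^RS_\cB^{-1}b_N. \label{eq-a}
\end{gather}
By \eqref{eq-b} and \eqref{eq-noreturn}, we have $M^RS_\cB^{-j}b_{N+1} \cong M^RS_\cB^{-j-1}b_N$ for all $j \geq 1$.
By induction, \eqref{eq-a} becomes
\begin{equation}\label{eq-a2}
\Gamma a_N \to a_{N+1} \to M^RS_\cB^{-N-1}\jmath^R.
\end{equation}
The last term vanishes after composition with $\iota$.
Hence $\iota^RS_\cC^{-N}\iota=a_N\iota \cong \Gamma^N$.

(Step 3)
By \eqref{eq-a2}, $a_N$ is an iterated extension of $\Gamma^N\iota^R$ and the functors $\Gamma^{N-i}M^RS_\cB^{-i}\jmath^R$ for $1 \leq i \leq N$.
By \eqref{eq-b}, $b_N$ is an iterated extension of $S_\cB^{-N}\jmath^R$ and shifts of the functors $S_\cB^{-(N-1-i)}MS_\cA^{-1}a_i$ for $0 \leq i<N$.
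So $\|a_N\|$ and $\|b_N\|$ are bounded by a polynomial times $\max_{i \leq N}\|\Gamma^i\|$.
Take the direct sum of the generators of $\cA$ and $\cB$ as the generator of $\cC$.
Then $\|x\|=\|\iota^Rx\|+\|\jmath^Rx\|$, and so $\|S_\cC^{-N}\| \leq \|a_N\|+\|b_N\|$.
\end{proof}

\begin{lem}\label{lem-monad}
Let $g$ be an endofunctor of $\cA=D^b(Z)$.
Then there are a variety $X_1$ and a functor $M_1 : \cA \to D^b(X_1)$ with $M_1^RM_1 \cong \id\oplus g$, such that the unit is the inclusion of the first summand.
If $\cA$ has a full exceptional collection, then $X_1$ can be chosen to be a tower.
\end{lem}

\begin{proof}
Glue two copies of $\cA$ along the left adjoint of $\id\oplus g[1]$, so that $\iota^R\jmath \cong \id\oplus g[1]$.
By Theorem \ref{thm-orlov}, the gluing embeds fully faithfully in the derived category of a variety $X_1$ as required.
It therefore suffices to construct $M_1$ with values in the gluing.

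The inclusion $\id \to \iota^R\jmath$ corresponds to a morphism $\iota \to \jmath$.
Define $M_1$ by the exact triangle $\iota \to \jmath \xrightarrow{\nu} M_1$.
Then $\iota^RM_1 \cong g[1]$, and $\nu$ induces an isomorphism $\id \cong \jmath^RM_1$ because $\jmath^R\iota=0$.
The adjoint triangle $M_1^R \to \jmath^R \to \iota^R$ gives an exact triangle
\begin{equation*}
g \to M_1^RM_1 \to \jmath^RM_1 \to g[1].
\end{equation*}
The composite of the unit $\id \to M_1^RM_1$ with the middle arrow is adjoint to $\nu$, so it is the isomorphism $\id \cong \jmath^RM_1$.
Thus the unit splits the triangle.
\end{proof}

\begin{prop}\label{prop-twist}
Let $I : \cC \to D^b(X)$ be fully faithful, and let $\pi : Y \to X$ be the $\bP^1$-bundle compactifying the total space of $\omega_X$.
Then some autoequivalence of $D^b(Y)$ is a dilation of $S_\cC^{-1}$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm-add} to the zero section $i : X \to Y$, and put $\Psi \coloneqq T^{-1}[1-\dim Y]$.
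Then $\Psi J \cong JS_\cC^{-1}$.
Since $\pi \circ i=\id$, we have $I^R\pi_*J \cong \id$, and so $I^R\pi_*\Psi^NJ \cong S_\cC^{-N}$.
The triangle defining $T$ gives exact triangles $T^{-k}JJ^R \to T^{-k} \to T^{-k+1}$, whose first terms are shifts of $JS_\cC^{-k}J^R$.
Therefore
\begin{equation*}
\|\Psi^N\| \leq 1+\|J\|\,\|J^R\|\sum_{k=1}^N\|S_\cC^{-k}\|. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dil}]
Let $\cA=D^b(Z)$, and apply Lemma \ref{lem-monad} to $g \coloneqq F\sigma^{-1}$.
Put $\cB \coloneqq D^b(X_1\times Q)$ and define $M : \cA \to \cB$ by $M(x) \coloneqq M_1(x)\boxtimes\cO_E$.
By Lemma \ref{lem-norm} (3), $\|S_\cB^{-N}\|$ grows at most polynomially.
The K\"unneth formula gives
\begin{equation*}
M^RS_\cB^{-j}M \cong M_1^RS_{X_1}^{-j}M_1\otimes\RHom_Q(\cO_E,S_Q^{-j}\cO_E).
\end{equation*}
By \eqref{eq-wander}, this vanishes for $j \geq 1$.
For $j=0$ it is $(\id\oplus g)\otimes(\bC\oplus\bC[-1])$, and the unit is the inclusion of $\id\otimes\bC$.
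So Proposition \ref{prop-glue} applies to the gluing $\cC$ along $M$, with $K \cong \id[-2]\oplus g[-2]\oplus g[-1]$.
Since $S_\cA^{-1}=\sigma[-\dim Z]$, we have $KS_\cA^{-1} \cong \Gamma_F[-\dim Z-2]$.
This proves (1).

Part (2) follows from (1), Theorem \ref{thm-orlov} and Proposition \ref{prop-twist}.
Finally, suppose that $\cA$ has a full exceptional collection.
Take $X_1$ to be a tower.
Then $\cB$ and $\cC$ have full exceptional collections, so $X$ and hence $Y$ can be taken to be towers.
\end{proof}

\subsection{Entropy via dilations}

Expanding the power, we see that $\Gamma_F^N$ is a direct sum of shifts of the {\em words}
\begin{equation}\label{eq-word}
\sigma^{j_k}F\sigma^{j_{k-1}}F \cdots F\sigma^{j_0} \qquad (k \geq 0,\ j_i \geq 0,\ k+j_0+\cdots+j_k=N).
\end{equation}
A word with $k$ letters $F$ occurs $2^k$ times.
We shall choose $F$ so that most words vanish.
The case $\ell=1$ of the next theorem is Theorem \ref{main-2}.

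\begin{thm}\label{thm-endo}
Let $\Phi$ be an endofunctor of $D^b(Z_0)$ for a variety $Z_0$, and let $\ell \geq 1$.
Then there is an endofunctor $F$ of $D^b(Q\times Z_0)$ such that, for every dilation $\Psi$ of $\Gamma_F$, there are functors $U,V$ and a polynomial $p$ with
\begin{equation*}
V\Psi^{k\ell+\ell-1}U \cong \Phi^k\otimes\Lambda_k, \qquad \|\Psi^N\| \leq p(N)\max_{0 \leq k \leq \lceil N/\ell\rceil}4^k\|\Phi^k\|
\end{equation*}
for all $k,N \geq 0$.
Here $\Lambda_k$ is a graded vector space of dimension $2\cdot4^k$.
If $\Phi$ is not nilpotent, then $h_0(\Psi)=(h_0(\Phi)+\log4)/\ell$.
\end{thm}

\begin{proof}
Regard the powers of $\cN$ as sheaves on $Q$ supported on $E$, and define
\begin{equation*}
u(y) \coloneqq \cO_Q\boxtimes y, \qquad v(x) \coloneqq \pr_{Z_0*}\bigl(x\otimes(\cN^{1-\ell}\boxtimes\omega_{Z_0}^{\ell-1})\bigr).
\end{equation*}
By \eqref{eq-N}, we have $v\sigma^ju=0$ for $j \neq \ell-1$, while $v\sigma^{\ell-1}u \cong \id\oplus\id[-1]$.
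Put $F \coloneqq u\Phi v$.

A word \eqref{eq-word} with $k \geq 1$ vanishes unless $j_1=\cdots=j_{k-1}=\ell-1$.
In that case $k \leq \lceil N/\ell\rceil$, and the word is a direct sum of $2^{k-1}$ shifts of $\sigma^{j_k}u\Phi^kv\sigma^{j_0}$.
There are at most $(N+1)^2$ such words.
By Lemma \ref{lem-norm}, the stated upper bound holds for $\Gamma_F$, and hence for $\Psi$.

After composing with $v$ on the left and $u$ on the right, a word survives only if all $j_i$ equal $\ell-1$.
Thus $v\Gamma_F^{k\ell+\ell-1}u$ is a direct sum of $2^k\cdot2^{k+1}$ shifts of $\Phi^k$.
Composing $u$ and $v$ with the functors given by the dilation yields $U$ and $V$.
The formula for the entropy follows from the two assertions, since $h_0(\Phi) \geq 0$.
\end{proof}

\begin{rmk}\label{rmk-unit}
One cannot ask for $V\Psi^NU \cong \Phi^N$ in general.
Indeed, $\Psi$ acts invertibly on the numerical Grothendieck lattice.
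So the Euler characteristics $\chi(x,V\Psi^NU(y))$ satisfy a linear recurrence whose characteristic roots are algebraic units.
This fails for the sequence $2^N$, which arises from $\Phi=\id\oplus\id$ on a point.
\end{rmk}

\section{Growth and counter machines}

\subsection{Growth via correspondences}

Choose an origin $o \in E$ and a line bundle $\mathcal{P}$ on $E\times E$ with $\mathcal{P}|_{E\times\{e\}} \cong \cO_E(e-o)$ for all $e \in E$.
Let $q \in E$ be the point with $\cO_E(q-o) \cong \cN^{-1}$.
It has infinite order.
By base change, the Fourier--Mukai transform $\widehat{\cN^j}$ of $\cN^j$ with kernel $\mathcal{P}$ has support $\{jq\}$.

\begin{dfn}
Let $B$ be a variety, and let $W \subset B\times E\times B$ be a reduced closed subscheme which is finite over the first two factors.
A {\em timed path} of {\em length} $k$ consists of points $b_0,\dots,b_k \in B$ and {\em delays} $j_1,\dots,j_k \in \bN$ such that $(b_{i-1},j_iq,b_i) \in W$ for all $i$.
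Its {\em duration} is $\sum_i(j_i+1)$.
Let $\kappa_W(N)$ be the largest length of a timed path of duration at most $N$.
\end{dfn}

Put $Z \coloneqq Q\times B$, and define functors
\begin{equation*}
D^b(Z) \xrightarrow{\ v\ } D^b(B\times E) \xrightarrow{\ w\ } D^b(B) \xrightarrow{\ u\ } D^b(Z)
\end{equation*}
as follows.
The functor $v$ restricts to $E\times B$ and then applies the transform with kernel $\mathcal{P}$ in the factor $E$.
The functor $w$ has kernel $\cO_W$, and $u(y) \coloneqq \cO_Q\boxtimes y$.
Let $F \coloneqq uwv$.

\begin{prop}\label{prop-timed}
Every dilation $\Psi$ of $\Gamma_F$ satisfies
\begin{equation*}
c\,2^{\kappa_W(N)} \leq \|\Psi^N\| \leq (N+2)^{C(\kappa_W(N)+1)}.
\end{equation*}
\end{prop}

\begin{proof}
Since $\kappa_W$ is non-decreasing, it suffices to prove these bounds for $\Gamma_F$ itself.

(Step 1)
Put $F_j \coloneqq wv\sigma^ju$.
We have $v\sigma^ju(y) \cong (y\otimes\omega_B^{-j})\boxtimes\widehat{\cN^j}$.
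The support of a derived tensor product is the intersection of the supports.
So $F_j(y)$ is the pushforward to the last factor of a complex with support $W\cap(\supp y\times\{jq\}\times B)$.
Hence
\begin{equation}\label{eq-supp}
\supp F_j(y) \subset \{b' \in B \mid (b,jq,b') \in W \text{ for some } b \in \supp y\}.
\end{equation}
If $\supp y$ is finite, then this complex has finite support.
In that case equality holds in \eqref{eq-supp}, and both sides are finite.

(Step 2)
Take a timed path of length $k=\kappa_W(N)$ and duration $N-j$, where $j \geq 0$.
By (Step 1), the support of $F_{j_k}\cdots F_{j_1}(\cO_{b_0})$ contains $b_k$.
So the word $\sigma^jF\sigma^{j_k}\cdots F\sigma^{j_1}$ sends $u(\cO_{b_0})$ to the non-zero object $\sigma^juF_{j_k}\cdots F_{j_1}(\cO_{b_0})$.
This word occurs $2^k$ times in $\Gamma_F^N$.
Since $\|u(\cO_b)\|$ is bounded independently of $b \in B$, the lower bound follows.

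(Step 3)
For $k \geq 1$, the word \eqref{eq-word} equals $\sigma^{j_k}uF_{j_{k-1}}\cdots F_{j_1}wv\sigma^{j_0}$.
If it is non-zero, then \eqref{eq-supp} produces a timed path with delays $j_1,\dots,j_{k-1}$, so $k \leq \kappa_W(N)+1$.
There are at most $(N+1)^k$ words with $k$ letters $F$.
Each occurs $2^k$ times and, by Lemma \ref{lem-norm}, has norm at most $\|F\|^k(C(N+1)^{\dim Z})^{k+1}$.
Summing over $k \leq \kappa_W(N)+1$ gives the upper bound.
\end{proof}

This already answers the first half of Question \ref{que-1}.

\begin{exa}\label{exa-sqrt}
Let $B=\bP^2$ and $W=\{(e,e,e+q) \mid e \in E\}$.
In a timed path we have $b_{i-1}=j_iq$ and $b_i=(j_i+1)q$, so the delays are consecutive integers.
Thus $\kappa_W(N)$ is the largest $k$ with $k(k+1)/2 \leq N$.
By Theorem \ref{thm-dil}, there are a tower $Y$ and an autoequivalence $\Psi$ of $D^b(Y)$ such that, for large $N$,
\begin{equation*}
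c\sqrt{N} \leq \log\|\Psi^N\| \leq C\sqrt{N}\log N.
\end{equation*}
\end{exa}

\subsection{Growth via linear relations}

\begin{dfn}
A {\em linear relation} is a subset $\cL \subset \bN^r\times\bN^r$ which is a finite union of sets, each defined by finitely many affine linear inequalities with integer coefficients.
A {\em run} of {\em length} $k$ is a sequence $x_1,\dots,x_k \in \bN^r$ with $(x_i,x_{i+1}) \in \cL$ for $1 \leq i<k$.
Its {\em cost} is $\sum_i(|x_i|+1)$, where $|x|$ is the sum of the coordinates of $x$.
Let $\kappa_\cL(N)$ be the largest length of a run of cost at most $N$.
\end{dfn}

Linear relations are closed under finite unions and intersections.

\begin{prop}\label{prop-linear}
For every linear relation $\cL$, there is a pair $(B,W)$ as above, with $B$ a product of projective spaces, such that
\begin{equation*}
\kappa_W(N) \leq C(\kappa_\cL(N)+1) \quad\text{and}\quad \kappa_\cL(N) \leq \kappa_W(CN)+1.
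\end{equation*}
\end{prop}

\begin{proof}
(Step 1)
For each inequality $\lambda(x,x') \geq 0$ in the definition of $\cL$, add a coordinate $s_\lambda$ and replace the inequality by the equation $\lambda(x,x')=s'_\lambda$.
A run of the new relation projects to a run of $\cL$ of no greater cost.
Conversely, every run of $\cL$ lifts to one of the new relation, and setting the unused coordinates to zero, its cost grows by at most a constant factor.
So we may assume that $\cL$ is a finite union of sets defined by equations.

(Step 2)
Define a closed subset $\cL_E \subset E^{2r}$ by replacing each equation $\sum_i n_ix_i=n$ with $\sum_i n_ie_i=nq$.
Since $q$ has infinite order, a pair $(x,x') \in \bN^{2r}$ lies in $\cL$ if and only if $(xq,x'q) \in \cL_E$.
Identify $\bZ/r$ with $r$ points of $\bP^1$, and let $B \coloneqq \bP^1\times(\bP^2)^{2r} \supset \bZ/r\times E^{2r}$.
Let $W$ consist of the triples
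\begin{equation*}
\bigl((\varphi,e_1,\dots,e_{2r}),\ e,\ (\varphi+1,e_2,\dots,e_{2r},e)\bigr) \qquad (\varphi \in \bZ/r,\ e_i,e \in E)
\end{equation*}
such that $\varphi+1 \neq 0$ or $(e_2,\dots,e_{2r},e) \in \cL_E$.
This set is closed and injects into $B\times E$.
The point $b_i$ of a timed path records the last $2r$ delays, and the relation is tested whenever its first coordinate is zero.

Cut the delays of a timed path of length $k$ at the places where this coordinate is zero.
There are at least $k/r-2$ complete blocks of $r$ delays.
They form a run whose cost is at most the duration of the path.
Conversely, given a run $x_1,\dots,x_k$, start from $b_0=(0,o,\dots,o,x_1q)$ and use the coordinates of $x_2,\dots,x_k$ as delays.
This is a timed path of length $r(k-1)$ whose duration is at most $r$ times the cost of the run.
\end{proof}

\subsection{Growth exponents}\label{sec-exp}

It remains to construct linear relations with prescribed growth.
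The difficulty is that a run may start anywhere, for instance in a state that no correct computation reaches.
We deal with this by repeating a short computation from scratch throughout the run.
That computation is provided by the following lemma.

\begin{lem}\label{lem-freq}
Let $(\theta_i)_{i \geq 1}$ be a computable sequence of rational numbers in $[0,1]$.
Then there are a linear relation $\Pi \subset \bN^s\times\bN^s$, which is the graph of a partially defined map, and an infinite run $z_0,z_1,\dots$ of $\Pi$ with the following properties.
We have $|z_m| \leq C(m+1)$, the first coordinate $\epsilon_m$ of $z_m$ is $0$ or $1$, and $f(m) \coloneqq \epsilon_1+\cdots+\epsilon_m$ satisfies
\begin{equation*}
\limsup_{m \to \infty}\frac{f(m)}{m}=\limsup_{i \to \infty}\theta_i, \qquad \liminf_{m \to \infty}\frac{f(m)}{m}=\liminf_{i \to \infty}\theta_i.
\end{equation*}
\end{lem}

\begin{proof}
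A counter machine is a finite program acting on finitely many registers in $\bN$ by increments, decrements and tests for zero.
Counter machines compute all computable functions \cite{Min}.
If the number of the current instruction is kept in a further register, then one step of such a machine is a linear relation.
So are copying, resetting, adding and comparing registers, and doing several of these things at once.

Our program runs in stages, the $i$th stage consisting of the steps $\tau_{i-1}<m \leq \tau_i$, where $\tau_0=0$.
Two registers hold $i$ and $m$.
During the $i$th stage, two more hold integers $\mu_i,\nu_i$ with $\theta_i=\mu_i/\nu_i$, and a register $t$ starts from zero.
At each step, if $t+\mu_i \geq \nu_i$, we replace $t$ by $t+\mu_i-\nu_i$ and set $\epsilon_m=1$.
Otherwise we replace $t$ by $t+\mu_i$ and set $\epsilon_m=0$.
Thus the first $n$ steps of the stage contribute $\lfloor n\theta_i\rfloor$ to $f$.

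Meanwhile, on separate registers, a counter machine receives $i$ and $\tau_{i-1}$, computes $\mu_{i+1}$ and $\nu_{i+1}$, and halts after more than $\tau_{i-1}^2$ steps.
When it halts, the stage ends: its results are copied, and $t$ and its registers are initialized for the next stage.
We always have $t<\nu_i$, and the instruction number is bounded.
Every other register is only changed by one, reset or copied.
Hence $|z_m| \leq C(m+1)$.

Since $\tau_{i-1}/\tau_i \to 0$, we have $f(\tau_i)/\tau_i=\theta_i+o(1)$.
For $\tau_i \leq m \leq \tau_{i+1}$, we have $f(m)=f(\tau_i)+\lfloor(m-\tau_i)\theta_{i+1}\rfloor$.
So $f(m)/m$ is within $o(1)$ of a convex combination of $\theta_i$ and $\theta_{i+1}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop-exp}
Let $\alpha \in (0,1)$ be the upper limit of a computable sequence $(\alpha_i)$ of rational numbers.
Then there is a linear relation $\cL$ with
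\begin{equation*}
\limsup_{N \to \infty}\frac{\log\kappa_\cL(N)}{\log N}=\alpha.
\end{equation*}
If $(\alpha_i)$ converges, then this upper limit is a limit.
\end{prop}

\begin{proof}
Choose an integer $r \geq 1$ with $\alpha<r/(r+1)$.
After truncating, we may assume that $0 \leq \alpha_i \leq r/(r+1)$.
Apply Lemma \ref{lem-freq} to $\theta_i \coloneqq \alpha_i/(r(1-\alpha_i))$.
Then $\limsup_m rf(m)/m=\beta$, where $\beta \coloneqq \alpha/(1-\alpha)$.

(Step 1)
The states of $\cL$ are the tuples
\begin{equation*}
x=(a,d,\bar a,\bar d,z) \in \bN\times\bN^r\times\bN\times\bN^r\times\bN^s.
\end{equation*}
We call $(a,d)$ the {\em label} of $x$.
A pair $(x,x')$ lies in $\cL$ if $1 \leq \bar a \leq a$, $1 \leq \bar a' \leq a'$ and one of the following holds.
\begin{itemize}
\item {\em Check}: $(a',d')=(a,d)$, $\bar a=2\bar a'$ and $(z,z') \in \Pi$.
Moreover, either the first coordinate of $z'$ is $0$ and $\bar d'=\bar d$, or it is $1$ and $\bar d'=\lfloor\bar d/2\rfloor$ coordinatewise.
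\item {\em Advance}: $\bar a=1$, $\bar d=0$, $(a',d')>(a,d)$ in the lexicographic order, and $(\bar a',\bar d',z')=(a',d',z_0)$.
\end{itemize}
This is a linear relation.
Call a label {\em good} if $a=2^m$ for some $m$ and all coordinates of $d$ are less than $2^{f(m)}$.
Starting from $(a,d,a,d,z_0)$, checks lead to a state with $\bar a=1$ and $\bar d=0$ if and only if $(a,d)$ is good.
Indeed, reaching $\bar a=1$ requires $a=2^m$ and exactly $m$ checks, during which $\bar d$ is halved $f(m)$ times.

(Step 2)
Consider a run of cost at most $N$.
The advances cut it into segments with pairwise distinct labels.
Each segment has at most $\log_2N+1$ terms, because each check halves $\bar a \leq a \leq N$.
By (Step 1), all segments except the first and the last have good labels.

Fix $\beta'>\beta$ and let $D \geq 1$.
At most $N/D$ segments have $a>D$.
The number of good labels with $a \leq D$ is $\sum_{2^m \leq D}2^{rf(m)}=O(D^{\beta'})$.
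Taking $D=N^{1/(1+\beta')}$, we obtain
\begin{equation*}
\kappa_\cL(N)=O\bigl(N^{\beta'/(1+\beta')}\log N\bigr).
\end{equation*}
So the upper limit in the statement is at most $\beta/(1+\beta)=\alpha$.

(Step 3)
Fix $m$ and run through all good labels with $a=2^m$ in increasing order, starting each segment at $(a,d,a,d,z_0)$.
This run has length $(m+1)2^{rf(m)}$, and all its terms satisfy $|x|=O(2^m)$.
Its cost is therefore at most $N_m \coloneqq C(m+1)2^{m+rf(m)}$.
The sequence $(N_m)$ is increasing and $N_{m+1}/N_m \leq 2^{r+2}$.
Hence, for $N_m \leq N<N_{m+1}$,
\begin{equation*}
\frac{\log\kappa_\cL(N)}{\log N} \geq \frac{rf(m)}{m+rf(m)}-o(1).
\end{equation*}
The right hand side has upper limit $\alpha$, and it converges if $(\alpha_i)$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Each implication below also holds with limits in place of upper limits.

(Step 1)
We show that (1) implies (3) and (4), with the variety in (3) a tower.
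For $\alpha=0$, take the Serre functor of $\bP^1$.
For $\alpha=1$, apply Theorems \ref{thm-dil} and \ref{thm-endo} to the identity functor on a point.

Let $0<\alpha<1$.
Take $\cL$ from Proposition \ref{prop-exp}, then $(B,W)$ from Proposition \ref{prop-linear}, and let $F$ be the associated endofunctor of $D^b(Q\times B)$.
By Proposition \ref{prop-timed}, every dilation $\Psi$ of $\Gamma_F$ satisfies
\begin{equation*}
\log\kappa_\cL(\lfloor N/C\rfloor)-O(1) \leq \log\log(2+\|\Psi^N\|) \leq \log\kappa_\cL(N)+O(\log\log N)
\end{equation*}
for large $N$.
So $\gamma(\Psi)=\alpha$.
Since $Q\times B$ has a full exceptional collection, Theorem \ref{thm-dil} gives (3).
Together with Lemma \ref{lem-norm} (4), it also gives (4).

(Step 2)
Clearly (3) implies (2).
Given $\cC$ as in (4), take a fully faithful functor $I : \cC \to D^b(X)$ by Theorem \ref{thm-orlov} and put $\Phi \coloneqq IS_\cC I^R$.
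Then $\Phi^N \cong IS_\cC^NI^R$ and $I^R\Phi^NI \cong S_\cC^N$ for $N \geq 1$.
So $\|\Phi^N\|$ and $\|S_\cC^N\|$ agree up to a bounded factor, and (4) implies (2).

(Step 3)
We show that (2) implies (1).
Let $\Phi$ act on $D^b(X)$.
Take $G$ to be a vector bundle, and represent the kernel of $\Phi$ by a bounded complex $\mathcal{K}$ of vector bundles.
Then $\|\Phi^N(G)\|$ is the total dimension of the hypercohomology of
\begin{equation*}
\pr_0^*G\otimes\pr_{01}^*\mathcal{K}\otimes\cdots\otimes\pr_{N-1,N}^*\mathcal{K}\otimes\pr_N^*G^\vee
\end{equation*}
on $X^{N+1}$.
The data $X,G,\mathcal{K}$ are defined over a finitely generated subfield of $\bC$, and the dimensions may be computed over that field.
Arithmetic in such a field is computable.
So is the hypercohomology of a bounded complex of coherent sheaves on a projective space: one uses Gr\"obner bases to resolve it by sums of negative line bundles, and takes top cohomology termwise.
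Hence $N \mapsto \|\Phi^N(G)\|$ is a computable function.
Rational approximations to $\log\log(2+\|\Phi^N(G)\|)/\log N$ with error at most $1/N$ then form a computable sequence with upper limit $\gamma(\Phi)$.
Finally, $\gamma(\Phi) \in [0,1]$ because $\|\Phi^N\| \leq \|\Phi\|^N$.
\end{proof}

\section{Applications}

\subsection{ST-triples}

For a finite-dimensional algebra $A$, the triple $(K^b(\mathrm{proj}\,A),D^b(\mathrm{mod}\,A),A)$ is an ST-triple in the sense of Adachi--Mizuno--Yang \cite{AMY}.
To an object of these categories, Kim attaches the total length $\hat\delta_0$ of its cohomology and the least number $\check\delta_0$ of indecomposable projective summands in a complex representing it.
Each agrees with the complexity in the corresponding category up to a bounded factor \cite[Proposition 3.12, Lemma 3.13, Proposition 4.9 and Lemma 4.10]{Kim1}.
The next corollary thus determines the growth exponents of these sequences for two-sided tilting complexes over algebras of finite global dimension.

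\begin{cor}\label{cor-alg}
A real number satisfies the conditions of Theorem \ref{main-1} if and only if it equals
\begin{equation*}
\limsup_{N \to \infty}\frac{\log\log\bigl(2+\dim H^*(P^{\otimes^{\mathbf{L}}_AN})\bigr)}{\log N}
\end{equation*}
for a two-sided tilting complex $P$ over a finite-dimensional algebra $A$ of finite global dimension.
If the number is the limit of a computable sequence of rational numbers, then the upper limit can be made a limit.
\end{cor}

\begin{proof}
We first recall why every tower has a tilting bundle.
Let $\mathcal{T}$ be a tilting bundle on $X$, and let $\pi : \bP(\mathcal{E}) \to X$ be a projective bundle with $\pi_*\cO(1)=\mathcal{E}$ of rank $n$.
After twisting $\mathcal{E}$ by a sufficiently ample line bundle, $\mathcal{T}^\vee\otimes\mathcal{T}\otimes\mathrm{Sym}^k\mathcal{E}$ has no higher cohomology for $0 \leq k<n$.
Then $\bigoplus_{k=0}^{n-1}\pi^*\mathcal{T}\otimes\cO(k)$ is a tilting bundle on $\bP(\mathcal{E})$.

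Now take a tower $Y$ and an autoequivalence $\Psi$ from (Step 1) of the proof of Theorem \ref{main-1}, and a tilting bundle $\mathcal{T}$ on $Y$.
The algebra $A=\mathrm{End}(\mathcal{T})$ has finite global dimension, $D^b(Y) \simeq D^b(\mathrm{mod}\,A)$, and $\Psi$ is given by a two-sided tilting complex $P$.
With $\mathcal{T}$ as the generator, $\|\Psi^N(\mathcal{T})\|=\dim H^*(P^{\otimes^{\mathbf{L}}_AN})$.

Conversely, given $A$ and $P$, represent $P$ by a bounded complex of finitely generated projective bimodules.
These data are defined over a finitely generated field, so the dimensions in the statement are computable by linear algebra and grow at most exponentially.
We conclude as in (Step 3) of the proof of Theorem \ref{main-1}.
\end{proof}

\subsection{Return times}

For an autoequivalence $\Psi$ of $D^b(Y)$ and objects $x,y$, the numbers $\chi(x,\Psi^N(y))$ form a linear recurrence sequence.
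By the Skolem--Mahler--Lech theorem, the set of $N$ for which they are non-zero is eventually periodic.
The morphism spaces themselves behave differently.

\begin{cor}\label{cor-sml}
There are a smooth projective rational variety $Y$, an autoequivalence $\Psi$ of $D^b(Y)$ and objects $x,y \in D^b(Y)$ such that
\begin{equation*}
\{N \geq 0 \mid \Hom^*(x,\Psi^N(y)) \neq 0\}=\{k(k+1)/2 \mid k \geq 0\}.
\end{equation*}
\end{cor}

\begin{proof}
Take $Y$ and $\Psi$ from Example \ref{exa-sqrt}, with functors $U,V$ such that $V\Psi^NU \cong \Gamma_F^N$.
Put $y \coloneqq U(u(\cO_o))$ and $x \coloneqq V^L((\pr_Q^*\cO_E)^\vee)$.
Then
\begin{equation*}
\RHom(x,\Psi^N(y)) \cong R\Gamma\bigl(Z,\pr_Q^*\cO_E\otimes\Gamma_F^Nu(\cO_o)\bigr).
\end{equation*}
The word $\sigma^jF\sigma^{j_k}\cdots F\sigma^{j_1}$ contributes shifts of
\begin{equation*}
R\Gamma(E,\cN^j)\otimes R\Gamma\bigl(B,\omega_B^{-j}\otimes F_{j_k}\cdots F_{j_1}(\cO_o)\bigr)
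\end{equation*}
as direct summands.
By \eqref{eq-N}, the first factor is non-zero exactly when $j=0$.
By (Step 1) of the proof of Proposition \ref{prop-timed}, the object $F_{j_k}\cdots F_{j_1}(\cO_o)$ has finite support, and it is non-zero exactly when $j_i=i-1$ for all $i$.
Both conditions hold for some word of length $N$ if and only if $N=1+2+\cdots+k$ for some $k \geq 0$.
\end{proof}

\begin{thebibliography}{DHKK}

\bibitem[Add]{Add} N. Addington, {\em New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016), 223--260. We follow the numbering of arXiv:1112.0487.

\bibitem[AMY]{AMY} T. Adachi, Y. Mizuno and D. Yang, {\em Discreteness of silting objects and t-structures in triangulated categories}, Proc. Lond. Math. Soc. 118 (2019), 1--42.

\bibitem[Ani]{Ani} D. Anick, {\em Diophantine equations, Hilbert series, and undecidable spaces}, Ann. of Math. 122 (1985), 87--112.

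\bibitem[DHKK]{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich, {\em Dynamical systems and categories}, Contemp. Math. 621 (2014), 133--170.

\bibitem[DKS]{DKS} T. Dyckerhoff, M. Kapranov and V. Schechtman, {\em N-spherical functors and categorification of Euler's continuants}, preprint (2023).

\bibitem[Fan1]{Fan1} Y.-W. Fan, {\em Entropy of an autoequivalence on Calabi--Yau manifolds}, Math. Res. Lett. 25 (2018), 509--519.

\bibitem[Fan2]{Fan2} Y.-W. Fan, {\em Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem[FFO]{FFO} Y.-W. Fan, L. Fu and G. Ouchi, {\em Categorical polynomial entropy}, Adv. Math. 383 (2021), 107655.

\bibitem[Gri]{Gri} R. Grigorchuk, {\em Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984), 939--985.

\bibitem[HM]{HM} M. Hochman and T. Meyerovitch, {\em A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. 171 (2010), 2011--2038.

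\bibitem[Kim1]{Kim1} J. Kim, {\em Categorical entropy, (co-)t-structures and ST-triples}, arXiv:2203.05162.

\bibitem[Kim2]{Kim2} J. Kim, {\em Computation of categorical entropy via spherical functors}, Bull. Lond. Math. Soc. 55 (2023).

\bibitem[KL]{KL} A. Kuznetsov and V. Lunts, {\em Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), 4536--4625.

\bibitem[Mat]{Mat} D. Mattei, {\em Categorical vs topological entropy of autoequivalences of surfaces}, arXiv:1909.02758.

\bibitem[Mey]{Mey} T. Meyerovitch, {\em Growth-type invariants for $\mathbb{Z}^d$ subshifts of finite type and arithmetical classes of real numbers}, Invent. Math. 184 (2011), 567--589.

\bibitem[Min]{Min} M. Minsky, {\em Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem[Orl1]{Orl1} D. Orlov, {\em Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

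\bibitem[Orl2]{Orl2} D. Orlov, {\em Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016), 59--105.

\bibitem[Ouc]{Ouc} G. Ouchi, {\em On entropy of spherical twists}, Proc. Amer. Math. Soc. 148 (2020), 1003--1014.

\bibitem[SN]{SN} B. Sz.-Nagy, {\em Sur les contractions de l'espace de Hilbert}, Acta Sci. Math. (Szeged) 15 (1953), 87--92.

\bibitem[To\"e]{Toe} B. To\"en, {\em The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.

\bibitem[VdB]{VdB} M. Van den Bergh, {\em Blowing up of non-commutative smooth surfaces}, Mem. Amer. Math. Soc. 154 (2001), no. 734.

\end{thebibliography}

\end{document}
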